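\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Convergence of Landau-de Gennes critical points]{A short proof of the convergence of critical points for a Landau-de Gennes energy with four elastic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Hong introduced a coercive Landau-de Gennes energy with four elastic constants and proved three theorems on its Oseen-Frank limit. We give short proofs of them. The main point is the smooth convergence of critical points. In coordinates given by the Morse lemma, the singular term of the Euler-Lagrange system is a non-negative multiple of a constant projection. It can then be dropped from every energy estimate, and the theorem follows from one Caccioppoli inequality and a rescaling. The limit equation is obtained from a single test function. In the theorem on minimizers, the condition on the elastic constants needs a correction, which we supply.
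\end{abstract}

\maketitle

\section{Introduction}

The Landau-de Gennes theory \cite{DP} describes a nematic liquid crystal by a map from a domain $\Omega\subset\R^3$ into
\[S_0:=\{Q\in\mathbb M^{3\times3}:\ Q^T=Q,\ \tr Q=0\}.\]
We equip $S_0$ with the inner product $\ip XY=\tr(XY)$ and sum over repeated indices. For positive constants $a,b,c$, the bulk energy density is
\[f_B(Q):=-\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4[\tr(Q^2)]^2,\qquad \tilde f_B:=f_B-\min_{S_0}f_B.\]
Let $s_+$ be the positive root of $2cs^2=bs+3a$. It is well known (see \cite{MZ}, \cite{NZ}) that the zero set of $\tilde f_B$ is
\[S_*:=\{s_+(u\otimes u-\tfrac13I):\ u\in S^2\}.\]

The classical elastic density has four constants $L_1,\dots,L_4$. Ball and Majumdar \cite{BM} showed that its cubic term, the one containing $L_4$, makes the energy unbounded from below. For $L_4\ge0$, Feng and Hong \cite{FH} proposed the density
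\begin{equation}\label{f}
f(Q,\D Q):=\frac{\tilde L_1}2|\D Q|^2+\frac{L_2}2\p_jQ_{ij}\,\p_lQ_{il}+\frac{L_3}2\p_jQ_{il}\,\p_lQ_{ij}+\frac{3L_4}{2s_+}|Q\D Q|^2,
\end{equation}
where $\tilde L_1:=L_1-\frac23s_+L_4$ and $Q\D Q:=(Q_{nl}\p_lQ)_{n=1}^3$. It is called $f_{E,1}$ in \cite{FH}, and it agrees with the classical density for $Q\in S_*$. For $L>0$, set
\[E(Q):=\int_\Omega f(Q,\D Q)\,dx,\qquad E_L(Q):=E(Q)+\frac1L\int_\Omega\tilde f_B(Q)\,dx.\]

The density is \emph{coercive} if, for some $\alpha>0$,
\begin{equation}\label{coer}
f(Q,p)\ge\frac\alpha2|p|^2\quad\text{for all }Q\in S_0,\ p=(p^1,p^2,p^3)\in S_0^3.
\end{equation}
The last term of \eqref{f} is non-negative and vanishes at $Q=0$. So \eqref{coer} holds exactly when the quadratic form $f(0,\cdot)$ is positive definite. By the classical criterion for this form (\cite{LMT}, \cite{KRSZ}), that is equivalent to
\begin{equation}\label{L}
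\tilde L_1>0,\qquad-\tilde L_1<L_3<2\tilde L_1,\qquad\tilde L_1+\frac53L_2+\frac16L_3>0.
\end{equation}
We assume $L_4\geq0$ and \eqref{L} throughout. Coercivity is also presupposed in Theorems 2 and 3 of \cite{FH}, where the equations are written in terms of the splitting $f=\frac\alpha2|p|^2+V$ with $V\ge0$.

The first result concerns minimizers. When $L_2=L_3=L_4=0$, it is due to Majumdar and Zarnescu \cite{MZ}.

\begin{theorem}\label{T1}
Let $Q_0\in W^{1,2}(\Omega;S_*)$. For each $L>0$, the functional $E_L$ has a minimizer $Q_L$ in $W^{1,2}_{Q_0}(\Omega;S_0):=Q_0+W^{1,2}_0(\Omega;S_0)$. Along a subsequence $L\to0$, the maps $Q_L$ converge strongly in $W^{1,2}$ to a minimizer $Q_*$ of $E$ in $W^{1,2}_{Q_0}(\Omega;S_*)$, and $\frac1L\int_\Omega\tilde f_B(Q_L)\,dx\to0$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{FH} asserts coercivity and the conclusions above under a condition that is weaker than \eqref{L} when $L_4>0$. In that form it is false, as we show at the end of Section 2. Since \eqref{L} is equivalent to coercivity, Theorem \ref{T1} covers all the constants for which their statement is true.
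\end{remark}

We turn to critical points. With all gradients taken in $S_0$, put
\begin{align*}
\delta E(Q)[\varphi]&:=\int_\Omega\big(\ip{f_{p^l}(Q,\D Q)}{\p_l\varphi}+\ip{f_Q(Q,\D Q)}{\varphi}\big)\,dx,\\
g_B(Q)&:=-aQ-b\big(Q^2-\tfrac13|Q|^2I\big)+c|Q|^2Q.
\end{align*}
A map $Q\in W^{1,2}\cap L^\infty(\Omega;S_0)$ is a weak solution of the Landau-de Gennes system
\begin{equation}\label{LdG}
\p_lf_{p^l}(Q,\D Q)-f_Q(Q,\D Q)=\frac1Lg_B(Q)
\end{equation}
if $\delta E(Q)[\varphi]+\frac1L\int_\Omega\ip{g_B(Q)}\varphi\,dx=0$ for all $\varphi\in C_0^\infty(\Omega;S_0)$.

For $Q\in S_*$, write $N:=s_+^{-1}Q+\frac13I=u\otimes u$. The orthogonal projection of $S_0$ onto $T_QS_*$ is
\[\Pi_Q\eta=N\eta+\eta N-2\ip N\eta N.\]
A map $Q\in W^{1,2}(\Omega;S_*)$ is a weak solution of the $Q$-tensor Oseen-Frank system if
\begin{equation}\label{OF}
\delta E(Q)[\Pi_Q\eta]=0\quad\text{for all }\eta\in C_0^\infty(\Omega;S_0).
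\end{equation}
The expanded form of \eqref{OF} used in \cite{FH} is recalled in Section 3.

\begin{theorem}\label{T2}
Let $Q_L$ be weak solutions of \eqref{LdG}. Suppose that, as $L\to0$, $Q_L\to Q_*$ strongly in $W^{1,2}(\Omega;S_0)$ and $\int_\Omega\tilde f_B(Q_L)\,dx\to0$. Then $Q_*$ takes values in $S_*$ and satisfies \eqref{OF}.
\end{theorem}

This contains Theorem 2 of \cite{FH}, which also assumes a bound on $Q_L$ uniform in $L$ and that $\frac1L\int_\Omega\tilde f_B(Q_L)\,dx\to0$. The proof there combines the projection onto $S_*$, a Taylor expansion, a gluing over three regions and Egorov's theorem. We instead test \eqref{LdG} with a double commutator, against which the bulk term vanishes identically. This use of rotational symmetry goes back to the cross product argument of Chen \cite{Chen} and Shatah \cite{Sh}. For related arguments on $Q$-tensor flows, see \cite{WWZ} and \cite{LL}.

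The main question is whether the convergence is smooth away from the singular set $\Sigma$ of $Q_*$. Nguyen and Zarnescu \cite{NZ} proved this for minimizers when $L_2=L_3=L_4=0$, by applying the maximum principle to carefully chosen auxiliary quantities. The recent estimates of \cite{FWW} and \cite{INSZ} for related problems also rely on the elastic operator being the Laplacian. For minimizers with $L_4=0$ and general $L_2,L_3$, Contreras and Lamy \cite{CL} obtained locally uniform convergence away from $\Sigma$. Theorem 3 of \cite{FH} upgrades uniform convergence to smooth convergence for all four constants. It is the case $U=\Omega\setminus\Sigma$ of the following result.

\begin{theorem}\label{T3}
Let $U\subset\R^3$ be open, and let $Q_L$ be smooth solutions of \eqref{LdG} in $U$. Suppose that, as $L\to0$, they converge locally uniformly to a map $Q_*:U\to S_*$. Then $Q_*$ is smooth, and
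\[Q_L\to Q_*\quad\text{in }C^k_\loc(U)\quad\text{for every }k\ge0.\]
\end{theorem}

No energy bound is needed, and no subsequence is taken. The difficulty is that $f_B$ is not convex near $S_*$, so differentiating \eqref{LdG} produces terms of size $1/L$ without a sign. In \cite{FH} these terms are treated in a moving eigenframe of $Q_L$, which need not be differentiable everywhere. The argument continues with hole filling, a small $L^3$ bound for $\D Q_L$, and an induction on estimates weighted by $1/L$. Our proof never meets such terms. It has three steps.

Step I. Near a point of $S_*$, we choose coordinates $v\in\R^5$ in which $\tilde f_B=\frac12|Pv|^2$ for a constant orthogonal projection $P$. The singular term of the system becomes $\frac1LPv$.

Step II. This term commutes with derivatives and has a good sign. The usual Caccioppoli inequality therefore turns a $C^k$ bound into a $W^{k+2,2}$ bound, independently of $L$.

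Step III. If the $C^k$ norms were unbounded, rescaling and Step II would give a non-constant limit. Uniform convergence forces that limit to be constant.

The tools are classical. The coordinates in Step I are an instance of the Morse-Bott normal form \cite{Bott}, and the choice of scale in Step III is Schoen's device \cite{Sc}, used for Ginzburg-Landau approximations in \cite{CS}. The simplification comes from applying the normal form to the unknown before differentiating the system. We do not know of an earlier use of it for this problem.

Section 2 contains the proof of Theorem \ref{T1}, Section 3 that of Theorem \ref{T2}, and Section 4 that of Theorem \ref{T3}. The three sections are independent, and none uses a result of \cite{FH}.

\section{Coercivity and existence of minimizers}

The argument here is the direct method, as in \cite{MZ} and \cite{FH}. We include it for completeness. Since $|Q_0|$ is a non-zero constant and $Q_0\in L^2$, the domain has finite measure. Hence the Poincar\'e inequality and the Rellich theorem hold in $W_0^{1,2}(\Omega)$.

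\begin{lemma}\label{cpt}
Every sequence $Q_n\in W^{1,2}_{Q_0}(\Omega;S_0)$ with $\sup_nE(Q_n)<\infty$ has a subsequence converging weakly in $W^{1,2}$ and a.e.\ to some $Q\in W^{1,2}_{Q_0}(\Omega;S_0)$, with $E(Q)\le\liminf E(Q_n)$. If $E(Q_n)\to E(Q)$ along this subsequence, the convergence is strong in $W^{1,2}$.
\end{lemma}

\begin{proof}
By \eqref{coer}, a subsequence converges to some $Q$ weakly in $W^{1,2}$, strongly in $L^2$ and a.e. We have $E(Q)=\|J(Q)\|^2$, where
\[J(Q):=(\D Q,\sqrt{L_4}\,Q\D Q),\qquad\|(X,Y)\|^2:=\int_\Omega\Big(f(0,X)+\frac3{2s_+}|Y|^2\Big)dx.\]
This is a Hilbert norm equivalent to the $L^2$ norm. The sequence $J(Q_n)$ is bounded and tends to $J(Q)$ in distributions, hence weakly. Both assertions follow, because a Hilbert norm is weakly lower semicontinuous, and weak convergence with convergence of norms is strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
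Since $E_L(Q_0)=E(Q_0)<\infty$, Lemma \ref{cpt} and Fatou's lemma give a minimizer $Q_L$. For every $\hat Q\in W^{1,2}_{Q_0}(\Omega;S_*)$,
\[E(Q_L)+\frac1L\int_\Omega\tilde f_B(Q_L)\,dx\le E(\hat Q).\]
Take $\hat Q=Q_0$. By Lemma \ref{cpt}, a subsequence has a limit $Q_*$, and $\tilde f_B(Q_*)=0$ a.e.\ by Fatou's lemma. Thus $Q_*\in W^{1,2}_{Q_0}(\Omega;S_*)$, and for every $\hat Q$ as above,
\[E(Q_*)\le\liminf E(Q_L)\le\limsup E_L(Q_L)\le E(\hat Q).\]
So $Q_*$ is a minimizer. The choice $\hat Q=Q_*$ gives $E(Q_L)\to E(Q_*)$ and $\frac1L\int_\Omega\tilde f_B(Q_L)\,dx\to0$. Strong convergence follows from Lemma \ref{cpt}.
\end{proof}

We now explain why \eqref{L} is needed. The hypothesis of \cite[Theorem 1]{FH} is $L_4\ge0$ together with
\begin{gather*}
L_1-\frac{s_+L_4}6>0,\qquad-L_1-\frac{s_+L_4}6<L_3<2L_1-\frac{s_+L_4}3,\\
L_1-\frac{s_+L_4}6+\frac53L_2+\frac16L_3>0.
\end{gather*}
It holds for $L_1=1$, $L_2=L_3=0$, $s_+L_4=3$. For these values $\tilde L_1=-1$, so there is $\varepsilon>0$ with $f(Q,p)\le-\frac14|p|^2$ whenever $|Q|\le\varepsilon$. Take a bounded $Q\in W^{1,2}_{Q_0}(\Omega;S_0)$ that vanishes on a ball $B\Subset\Omega$, and a non-zero $\varphi\in C_0^\infty(B;S_0)$ with $|\varphi|\le\varepsilon$. Then $E_L(Q+\varphi\sin(nx_1))\to-\infty$ as $n\to\infty$, so no minimizer exists.

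\section{Proof of Theorem \ref{T2}}

Write $[X,Y]:=XY-YX$.

\begin{lemma}\label{comm}
For $Q,\eta\in S_0$, the matrix $[[\eta,Q],Q]$ belongs to $S_0$ and is orthogonal to $g_B(Q)$. If $Q\in S_*$, it equals $s_+^2\Pi_Q\eta$.
\end{lemma}

\begin{proof}
The matrix $W=[\eta,Q]$ is antisymmetric, so $[W,Q]$ is symmetric and traceless. Since $g_B(Q)$ commutes with $Q$,
\[\ip{g_B(Q)}{[W,Q]}=\tr\big(W[Q,g_B(Q)]\big)=0.\]
If $Q\in S_*$, then $N^2=N$ and $N\eta N=\ip N\eta N$. Hence
\[[[\eta,Q],Q]=s_+^2(\eta N+N\eta-2N\eta N)=s_+^2\Pi_Q\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
After passing to a subsequence, $Q_L\to Q_*$ and $\D Q_L\to\D Q_*$ a.e., and $|\D Q_L|$ is dominated by a fixed $L^2$ function. Fatou's lemma gives $Q_*\in S_*$ a.e.

Fix $\eta\in C_0^\infty(\Omega;S_0)$, and fix $\chi\in C_0^\infty(S_0)$ with $\chi=s_+^{-2}$ on $S_*$. Set
\[T(x,Q):=\chi(Q)\,[[\eta(x),Q],Q].\]
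The map $T(\cdot,Q_L)$ lies in $W^{1,2}\cap L^\infty$ and has compact support. By mollification it is an admissible test function for \eqref{LdG}. The bulk term vanishes by Lemma \ref{comm}, so
\[0=\delta E(Q_L)[T(\cdot,Q_L)]=\int_\Omega G(x,Q_L,\D Q_L)\,dx,\]
where $G(x,Q,p):=\ip{f_{p^l}}{T_{x_l}+T_Q\,p^l}+\ip{f_Q}{T}$. The function $G$ is continuous and vanishes for $x$ outside the support of $\eta$. Since $\chi$ has compact support, $|G|\le C(1+|p|^2)$. Dominated convergence gives $\delta E(Q_*)[T(\cdot,Q_*)]=0$. Finally, $T(\cdot,Q_*)=\Pi_{Q_*}\eta$ by Lemma \ref{comm}.
\end{proof}

\begin{remark}
Since $\Pi_Q$ is self-adjoint, \eqref{OF} says that
\[\p_l(\Pi_Qf_{p^l})-(\p_l\Pi_Q)f_{p^l}-\Pi_Qf_Q=0\]
in distributions. Insert $f=\frac\alpha2|p|^2+V$, and use $\Pi_Q\p_lQ=\p_lQ$ and $\ip N{\p_lQ}=0$. This gives
\[\alpha\Big(\Delta Q-\frac2{s_+}\p_lQ\,\p_lQ+\frac2{s_+}|\D Q|^2N\Big)+\p_l(\Pi_QV_{p^l})-(\p_l\Pi_Q)V_{p^l}-\Pi_QV_Q=0.\]
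Multiplied by $s_+$, this is the limit system displayed in \cite{FH}.
\end{remark}

\section{Smooth convergence}

We use the Morse lemma \cite[Lemma 2.2]{Mi} in the following form. Let $h$ be smooth near $0\in\R^n$, with $h(0)=0$, $\D h(0)=0$ and $\D^2h(0)$ positive definite. Then there is a smooth diffeomorphism $\psi$ between neighborhoods of $0$ such that $\psi(0)=0$ and $h(\psi(z))=\frac12|z|^2$.

Write $v=(y,z)\in\R^2\times\R^3$ and $Pv:=(0,z)$.

\begin{lemma}\label{chart}
For each $\bar Q\in S_*$, there are an open ball $D\subset\R^5$ centered at $0$ and a smooth diffeomorphism $\Phi$ from a neighborhood of $\overline D$ onto an open subset of $S_0$ such that
\[\Phi(0)=\bar Q,\qquad\tilde f_B(\Phi(v))=\tfrac12|Pv|^2.\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which $\bar Q=s_+(e_3\otimes e_3-\frac13I)$. The space $\mathcal Z:=\{Z\in S_0:Z_{13}=Z_{23}=0\}$ has dimension three. For $Z\in\mathcal Z$,
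\[\tr(\bar QZ^2)=s_+(Z_{33}^2-\tfrac13|Z|^2),\qquad\ip{\bar Q}Z=s_+Z_{33}.\]
Using $|\bar Q|^2=\frac23s_+^2$ and $2cs_+^2=bs_++3a$, we find
\begin{align*}
\frac{d^2}{dt^2}\Big|_{t=0}f_B(\bar Q+tZ)&=-a|Z|^2-2b\tr(\bar QZ^2)+c|\bar Q|^2|Z|^2+2c\ip{\bar Q}Z^2\\
&=bs_+(|Z|^2-Z_{33}^2)+3aZ_{33}^2.
\end{align*}
This is positive for $Z\ne0$. Since $\bar Q$ minimizes $\tilde f_B$, the Morse lemma gives a local diffeomorphism $\psi$ from $\R^3$ to $\mathcal Z$ with $\psi(0)=0$ and $\tilde f_B(\bar Q+\psi(z))=\frac12|z|^2$.

Identify $y$ with $y_1e_1+y_2e_2$, and set
\[W_y:=y\otimes e_3-e_3\otimes y,\qquad\Phi(y,z):=e^{W_y}\big(\bar Q+\psi(z)\big)e^{-W_y}.\]
As $e^{W_y}$ is a rotation, $\Phi(y,z)\in S_0$ and $\tilde f_B(\Phi(y,z))=\frac12|z|^2$. The derivative
\[\Phi'(0)(y,z)=s_+(y\otimes e_3+e_3\otimes y)+\psi'(0)z\]
is an isomorphism onto $\mathcal Z^\perp\oplus\mathcal Z=S_0$. The inverse function theorem completes the proof.
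\end{proof}

For $Q=\Phi(v)$ with $v$ taking values in $D$, the energy density is
\[f(Q,\D Q)+\frac1L\tilde f_B(Q)=\frac12A(v)\D v\cdot\D v+\frac1{2L}|Pv|^2.\]
Here the symmetric matrix $A(v)$ is defined by $\frac12A(v)\xi\cdot\xi=f(\Phi(v),\Phi'(v)\xi)$ for $\xi\in(\R^5)^3$. It is smooth on $\overline D$. By \eqref{coer} and the invertibility of $\Phi'$, there is $\nu>0$ with $A(v)\xi\cdot\xi\ge\nu|\xi|^2$.

Suppose that $Q$ is a smooth solution of \eqref{LdG}. Then the energy is stationary under the variations $\Phi(v+t\phi)$ with $\phi\in C_0^\infty$. Therefore
\begin{equation}\label{sys}
-\dv(A(v)\D v)+\lambda Pv=H(v,\D v),\qquad H_i(v,\xi):=-\tfrac12\,\p_{v_i}A(v)\xi\cdot\xi,
\end{equation}
with $\lambda=1/L$. A rescaled map $v(x_0+r\,\cdot)$ solves the same system with $r^2\lambda$ in place of $\lambda$.

\begin{lemma}\label{cacc}
Let $k\ge2$ and $\lambda\ge0$. Let $v\in C^\infty(B_1;D)$ solve \eqref{sys}, with $|\D^jv|\le M$ in $B_1$ for $1\le j\le k$. Then
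\[\|v\|_{W^{k+2,2}(B_{1/4})}\le C,\]
where $C$ depends only on $k$, $M$, $A$ and $D$. In particular, $C$ is independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $m\in\{k,k+1\}$, and let $w=\p^\gamma v$ with $|\gamma|=m$. Since $P$ is constant, differentiating \eqref{sys} gives
\begin{equation}\label{lin}
-\dv(A(v)\D w)+\lambda Pw=h,
\end{equation}
where
\[h:=\p^\gamma\big(H(v,\D v)\big)+\dv\big(\p^\gamma(A(v)\D v)-A(v)\D w\big).\]
By the chain and product rules, each component of $h$ is a finite sum of terms
\[\theta(v)\,\p^{\gamma_1}v_{i_1}\cdots\p^{\gamma_q}v_{i_q},\qquad q\ge2,\quad|\gamma_j|\ge1,\quad\sum_j|\gamma_j|=m+2,\]
with $\theta$ smooth on $\overline D$ and independent of $\lambda$. Every factor has order at most $m+1$. Since $2(k+1)>k+3\ge m+2$, at most one factor has order greater than $k$, and its order is then $m$ or $m+1$. All other factors are bounded by $M$. Hence
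\[|h|\le C\big(1+|\D^mv|+|\D^{m+1}v|\big).\]

Multiply \eqref{lin} by $\zeta^2w$, where $\zeta\in C_0^\infty(B_1)$, and integrate by parts:
\[\int\zeta^2\big(\nu|\D w|^2+\lambda|Pw|^2\big)\,dx\le\int\big(C|\zeta||\D\zeta||w||\D w|+\zeta^2|h||w|\big)\,dx.\]
Drop the term containing $\lambda$, sum over $\gamma$, and absorb $\D^{m+1}v$ by Young's inequality. We obtain
\[\int\zeta^2|\D^{m+1}v|^2\,dx\le C\int(\zeta^2+|\D\zeta|^2)(1+|\D^mv|^2)\,dx.\]
With $m=k$ and $\zeta=1$ on $B_{1/2}$, this bounds $\D^{k+1}v$ in $L^2(B_{1/2})$. With $m=k+1$, $\zeta\in C_0^\infty(B_{1/2})$ and $\zeta=1$ on $B_{1/4}$, it then bounds $\D^{k+2}v$ in $L^2(B_{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $x_0\in U$, and apply Lemma \ref{chart} at $\bar Q=Q_*(x_0)$. The map $Q_*$ is continuous, being a locally uniform limit of smooth maps. So there is a ball $B=B_R(x_0)\Subset U$ such that $Q_*$, and $Q_L$ for all small $L$, map $\overline B$ into a fixed compact subset of $\Phi(D)$. The maps $v_L:=\Phi^{-1}(Q_L)$ solve \eqref{sys} and converge uniformly on $\overline B$ to the continuous map $v_*:=\Phi^{-1}(Q_*)$.

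Fix $k\ge2$, and set
\[\sigma[v]:=\sum_{j=1}^k|\D^jv|^{1/j},\qquad d(x):=R-|x-x_0|,\qquad K_L:=\max_{\overline B}\big(d\cdot\sigma[v_L]\big).\]
We claim that $K_L$ stays bounded as $L\to0$.

Suppose instead that $2\le K_L\to\infty$ along a sequence $L\to0$. Let the maximum be attained at $x_L\in B$, and put
\[r_L:=\frac1{\sigma[v_L](x_L)}=\frac{d(x_L)}{K_L}.\]
Then $r_L\to0$ and $r_L\le d(x_L)/2$. On $B_{r_L}(x_L)\subset B$ we have $d\ge d(x_L)/2$, and so $\sigma[v_L]\le2/r_L$ there. The maps $\hat v_L(x):=v_L(x_L+r_Lx)$ therefore satisfy
\begin{equation}\label{norm}
\sigma[\hat v_L]\le2\ \text{ in }B_1,\qquad\sigma[\hat v_L](0)=1.
\end{equation}
They solve \eqref{sys} with $\lambda=r_L^2/L$. By Lemma \ref{cacc} with $M=2^k$, they are bounded in $W^{k+2,2}(B_{1/4})$. In dimension three this space embeds compactly in $C^k(\overline B_{1/4})$, so a subsequence converges in $C^k(\overline B_{1/4})$. The limit is constant, because
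\[\osc_{B_1}\hat v_L\le2\sup_B|v_L-v_*|+\osc_{B_{r_L}(x_L)}v_*\to0.\]
This contradicts the equality in \eqref{norm} and proves the claim.

Thus, for every $k$, the maps $v_L$ are bounded in $C^k(\overline B_{R/2}(x_0))$ as $L\to0$. They converge uniformly to $v_*$. By the Arzel\`a-Ascoli theorem, $v_*$ is smooth and $v_L\to v_*$ in $C^k(\overline B_{R/2}(x_0))$ for every $k$. Composing with $\Phi$ proves the theorem.
\end{proof}

\begin{remark}
Once the derivatives are bounded, \eqref{sys} gives $|Pv_L|\le CL$. Hence $\tilde f_B(Q_L)\le CL^2$ on compact subsets of $U$.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{T2} and \ref{T3} do not use the particular form \eqref{f}. They apply to any density that is a quadratic form in $p$ with coefficients smooth in $Q$. For Theorem \ref{T3}, this form must also be positive definite on $S_0^3$ at each $Q\in S_*$.
\end{remark}

\end{document}
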